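\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tW}{\widetilde W}
\def\dist{\mathrm{dist}}
\def\supp{\mathrm{supp}\,}

\begin{document}

\title{\textbf{Arrival times and finite-time filling for the porous medium equation in domains with absorbing boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the free boundary of nonnegative solutions to the Porous Medium Equation
\[
\partial_t u=\Delta u^m \quad\text{ in } \Omega,\quad t>0,
\]
with $m>1$, zero Dirichlet conditions and compactly supported data. For every simply connected domain $\Omega\subsetneq\RR^2$ we determine, up to constant factors, the time at which the solution becomes positive at any given point. The formula involves only the Riemann map. No regularity of $\partial\Omega$ is assumed, and the constants do not depend on $\Omega$. In any dimension $N\ge2$ we obtain a corresponding formula, in terms of the Green function, for uniformly Lipschitz domains of finite inradius.

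In both classes this gives a necessary and sufficient condition for the solution to fill the domain in finite time. It also gives the law of the front in corners, cusps, horns and perforated domains.

The method has points in common with the theory of logarithmic-time waves in tubes. A comparison argument reduces the question to a stationary problem, a conformal map turns the domain into a tube, and the front is found by adding up the losses along the tube.
\end{abstract}

\section{Introduction}\label{S1}
This paper concerns the positivity set of the solution to
\begin{equation}\label{PME}
\begin{cases}
\partial_t u=\Delta u^m \quad&\text{ in } \Omega\times(0,\infty)\\
u=0 &\text{ in } \partial\Omega\times(0,\infty)\\
u(x,0)=u_0(x) &\text{ in } \Omega,
\end{cases}
\end{equation}
where $m>1$ and $\Omega\subset\RR^N$, $N\ge2$, is a domain which has a Green function. It may be unbounded and its boundary may be irregular. We always take
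\[
u_0\in\mathcal C_c(\Omega),\qquad u_0\ge0,\qquad M:=\int_\Omega u_0\,dx>0.
\]
The set $\{u(\cdot,t)>0\}$ grows with $t$. Its motion is described by the \emph{arrival time} and the \emph{filling time},
\[
T(x):=\inf\{t>0:\ u(x,t)>0\},\qquad T_*:=\sup_{x\in\Omega}T(x).
\]
We ask how large $T(x)$ is, and for which domains $T_*$ is finite.

\paragraph{Smooth domains and tubes.} Aronson and Peletier \cite{AP} proved that smooth bounded domains are filled in finite time. Quantitative versions are due to Bonforte and V\'azquez \cite{BV} and to Bonforte, Figalli and V\'azquez \cite{BFV}. The fine theory of \eqref{PME} begins after that time, as in the work of Jin, Ros-Oton and Xiong \cite{JRX} on optimal boundary regularity.

In a straight tube $D\times\RR$ the front is at distance $c_*\ln t$ from the origin. This was discovered by V\'azquez \cite{V04,V07}, and Audrito and V\'azquez \cite{AV} found the same behaviour for the $p$-Laplacian. Gilding and Goncerzewicz \cite{GG} showed that $c_*=1/((m-1)\sqrt{\lambda_1(D)})$, proved convergence to a travelling wave, and also studied slabs and some related domains. Audrito, G\'arriz and Quir\'os \cite{AGQ} located the front in a tube with an error which is bounded up to the wall.

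\paragraph{General geometries.} Much less is known for other domains. Bowen, King and Witelski \cite{BKW} studied strips, slender domains and sectors in the plane by formal asymptotics and numerical computation. They found that the dry region may take infinite time to close, and identified the domains of those families in which this happens. To our knowledge there is no rigorous characterization of the domains which are filled in finite time, and no matching upper and lower bounds for $T(x)$ outside special geometries. Related questions were considered by Cort\'azar and Elgueta \cite{CE}, who bounded $T$ from above for a Neumann problem in convex domains, and by Punzo \cite{Pu}, who gave conditions on a variable density for the support to reach the boundary.

We answer both questions for \emph{all} simply connected planar domains (Theorem \ref{T1} and Corollary \ref{C1}). In particular, if $f:\DD\to\Omega$ is a Riemann map, then
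\[
T_*<\infty\quad\Longleftrightarrow\quad
\sup_{|\xi|=1}\int_\DD\frac{(1-|\zeta|^2)^{1+\frac1m}}{|\xi-\zeta|^2}\,|f'(\zeta)|^2\,dA(\zeta)<\infty .
\]
We also answer them in every dimension $N\ge 2$ for uniformly Lipschitz domains of finite inradius (Theorem \ref{T2}). This class contains all bounded Lipschitz domains, as well as tubes, slabs and perforated domains, periodic or not.

\paragraph{Absorbing walls and logarithmic time.} Our argument has points in common with \cite{V07,AV}. There, since the equation is homogeneous, a re-normalization in logarithmic time produces a linear zero-order term, and the front results from the balance between that term and the loss through the walls of a tube. We use the monotonicity \eqref{BC} of the re-normalized solution, and the barrier in Lemma \ref{L41} can be written in similar variables with a finite time horizon. Our tube is provided by conformal mapping: a simply connected domain is a strip whose axis passes through the source and the point $x$. The equation in the strip has an irregular weight, so no travelling wave is available as a barrier. Its role is taken by an estimate of the loss in each unit piece of the tube.

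Several other tools are borrowed. Potentials of solutions go back to Pierre \cite{Pi}, and Lemma \ref{L21} is a form of the pointwise estimates of \cite{BV}. The time test function in Lemma \ref{L41} is in the spirit of Baras and Pierre \cite{BP}. Lemma \ref{L42} is the classical nondegeneracy property of dead-core problems \cite{AlP}. The use of Hardy's inequality in Lemma \ref{L51} is modelled on its use in the theory of minimal thinness \cite{AE}.

\paragraph{Structure of the paper.} Section \ref{S2} contains the a priori estimates and the classical facts we need. In Section \ref{S3} we transform the problem, state the results and give examples. Section \ref{S4} reduces the arrival time to a stationary problem and studies the weight of the tube. Section \ref{S5} is the core of the work, where we estimate how far the stationary solution can penetrate. The theorems are proved in Section \ref{S6}, and Section \ref{S7} lists some remaining questions.

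\section{Preliminaries}\label{S2}
We set
\[
q:=\frac1m,\qquad m':=\frac m{m-1}=\frac1{1-q},\qquad S(t):=\big((m-1)t\big)^{q}.
\]
The letters $c,C$ denote positive constants, and $a\asymp b$ means $ca\le b\le Ca$. We write $d(x)=\dist(x,\partial\Omega)$. The Green operator of $-\Delta$ in $\Omega$ is denoted by $G$, and
\[
g:=G[u_0].
\]
The function $g$ is positive, bounded, continuous, and harmonic outside $\supp u_0$.

\paragraph{Solutions and a priori estimates.} Let $\Omega_j\Subset\Omega$ be an increasing exhaustion by smooth domains containing $\supp u_0$. Let $u_j$ be the weak solution of \eqref{PME} in $\Omega_j$. It is continuous in $\overline\Omega_j\times[0,\infty)$, and $0\le u_j\le u_{j+1}\le\|u_0\|_\infty$. By \emph{the} solution of \eqref{PME} we mean $u=\lim u_j$. This is the usual weak solution, with $u^m\in L^2(0,t;H^1_0(\Omega))$, and it is continuous in $\Omega\times(0,\infty)$. Moreover, by the B\'enilan--Crandall estimate, the re-normalized solution
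\begin{equation}\label{BC}
t^{\frac1{m-1}}u(x,t)\quad\text{ is nondecreasing in } t.
\end{equation}
We refer to \cite{Vbook} for these facts. Define
\[
w(x,t):=\int_0^tu^m(x,t')\,dt',
\]
and define $w_j$ from $u_j$ in the same way. For $t>0$, by \eqref{BC} and continuity, the conditions $u(x,t)>0$, $w(x,t)>0$ and $t>T(x)$ are equivalent.

\begin{lem}\label{L21}
For every $t>0$,
\begin{equation}\label{pot}
w(\cdot,t)=g-G[u(t)],\qquad u(\cdot,t)\le\frac{g^q}{S(t)}\quad\text{ in }\Omega.
\end{equation}
If $G[1]$ is bounded, we also have the universal estimate
\begin{equation}\label{univ}
G[u(t)]\le C\,S(t)^{-m'}\quad\text{ in }\Omega.
\end{equation}
\end{lem}
\paragraph{Proof.} Integrating the equation in time gives $-\Delta w_j=u_0-u_j(t)$, with $w_j(\cdot,t)\in H^1_0(\Omega_j)$. Hence $w_j+G_j[u_j(t)]=G_j[u_0]$, where $G_j$ is the Green operator of $\Omega_j$. Monotone convergence gives the identity in \eqref{pot}. In particular $\int_0^\infty u^m\,dt'\le g$. By \eqref{BC},
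\[
g\ge G[u(t)]\ge\int_t^\infty u^m(\cdot,t')\,dt'\ge u^m(\cdot,t)\int_t^\infty\Big(\frac t{t'}\Big)^{m'}dt'=S(t)^mu^m(\cdot,t).
\]
This proves the inequality in \eqref{pot}. It also gives $S(t)^m\|u(t)\|_\infty^m\le\|G[1]\|_\infty\|u(t)\|_\infty$, which implies \eqref{univ}. $\Box$

\paragraph{Some properties of conformal maps.} We use two theorems of Koebe \cite[Chapter 1]{Po}. If $f$ is univalent in $B_r(\zeta)$, then its image contains the disc of centre $f(\zeta)$ and radius $r|f'(\zeta)|/4$. If $f$ is univalent in the unit disc $\DD$, then
\begin{equation}\label{Koebe}
\Big|(1-|\zeta|^2)\frac{f''(\zeta)}{f'(\zeta)}-2\bar\zeta\Big|\le4 .
\end{equation}
Green functions in the plane are conformally invariant, and
\begin{equation}\label{GD}
G_\DD(z,\zeta)=-\frac1{4\pi}\ln\Big(1-\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar z\zeta|^2}\Big).
\end{equation}

\paragraph{Some properties of Lipschitz domains.} We call $\Omega$ \emph{uniformly Lipschitz} if there are $\bar r,\bar L>0$ with the following property: for each $\xi\in\partial\Omega$, in suitable orthonormal coordinates, $\Omega\cap B_{\bar r}(\xi)$ is the part of $B_{\bar r}(\xi)$ above the graph of an $\bar L$-Lipschitz function. We say that $\Omega$ has \emph{finite inradius} if $d$ is bounded.

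In a uniformly Lipschitz domain there are $R_0>0$, $\delta\in(0,1/8)$, $A\ge2$ and $C$ such that the following holds. Fix $x\in\Omega$ and write $D_r=\Omega\cap B_r(x)$. There is a unit vector $e$ such that the points $a_r=x+\frac r2e$ satisfy
\begin{equation}\label{cone}
B_{4\delta r}(a_r)\subset D_r\qquad\text{ for }0<r\le R_0.
\end{equation}
If $r\le R_0$, and $h_1,h_2\ge0$ are harmonic in $D_{Ar}$ and vanish continuously on $\partial\Omega\cap B_{Ar}(x)$, then
\begin{equation}\label{BHP}
h_1(y)\le Ch_1(a_r),\qquad h_1(y)\,h_2(a_r)\le C\,h_2(y)\,h_1(a_r)\qquad\text{ for } y\in D_r.
\end{equation}
For $d(x)\ge2r$ this is Harnack's inequality. Otherwise it is the Carleson estimate and the boundary Harnack principle \cite{JK}, applied at a boundary point nearest to $x$.

If the inradius is also finite, then $G[1]$ is bounded. Indeed, $G_j[1]$, extended by zero, has Laplacian at least $-1$. It vanishes on a fixed fraction of every ball of some fixed radius. The mean value inequality then gives $\sup G_j[1]\le C+(1-c)\sup G_j[1]$.

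\section{Transformed problem and main results}\label{S3}
\paragraph{New problem.} The function $w$ solves $\partial_tw=(\Delta w+u_0)^m$. Fix a time horizon $t_1>0$, put $S=S(t_1)$, and re-normalize by
\begin{equation}\label{ren}
b(t)=\Big(1-\frac t{t_1}\Big)^{-\frac1{m-1}},\qquad \tau=\ln b(t),\qquad v(x,\tau)=\frac{w(x,t)}{b(t)} .
\end{equation}
Since $b'=b^m/S^m$, we find
\[
\partial_\tau v+v=S^m(\Delta v+e^{-\tau}u_0)^m\quad\text{ in }\Omega\times(0,\infty).
\]
If $e^{-\tau}$ is replaced by $1$, the steady states are the solutions of
\begin{equation}\label{stat}
\begin{cases}
-\Delta W+S^{-1}W^q=u_0\quad&\text{ in }\Omega\\
W=0&\text{ in }\partial\Omega.
\end{cases}
\end{equation}
In $\Omega_j$ this monotone problem has a unique nonnegative solution $W_j\in H^1_0(\Omega_j)\cap\mathcal C(\overline\Omega_j)$. By comparison $W_j\le W_{j+1}\le g$. The limit $W=W_S\le g$ is a $C^1$ solution of the equation in $\Omega$. We shall see that its positivity set determines $T$ up to a factor depending only on $m$.

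\paragraph{Passing to a tube.} Let $\Omega\subsetneq\CC$ be simply connected and let $f:\DD\to\Omega$ be a Riemann map. Fix $x=f(z)$. After a rotation of $\DD$ we have $z=\tanh(\ell/2)$ with $\ell\ge0$. We put
\begin{equation}\label{tube}
\Sigma=\{\sigma=s+i\theta:\ s\in\RR,\ |\theta|<\pi/2\},\qquad \zeta=\tanh(\sigma/2),\qquad F(\sigma)=f(\zeta).
\end{equation}
Then $F$ maps the tube $\Sigma$ conformally onto $\Omega$, with $F(0)=f(0)$ and $F(\ell)=x$. Outside the support of $u_0\circ F$, the function $\tW=W\circ F$ solves
\begin{equation}\label{stattube}
\Delta\tW=S^{-1}|F'|^2\,\tW^q .
\end{equation}

\paragraph{Main results.} The geometry enters through the weight and the measures
\[
\kappa(\zeta):=|f'(\zeta)|^2(1-|\zeta|^2)^{1+\frac1m},\qquad d\nu_z(\zeta):=\frac{dA(\zeta)}{|1-\bar z\zeta|^2},
\]
where $dA$ is Lebesgue measure. Define
\begin{equation}\label{Theta}
\Theta(z):=\inf\Big\{S>0:\ \int_\DD\min\Big\{1,\frac{\kappa}{S}\Big\}\,d\nu_z\le1\Big\}.
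\end{equation}
Since $\pi\le\nu_z(\DD)<\infty$, we have $0<\Theta(z)<\infty$, and the integral equals $1$ at $S=\Theta(z)$.

\begin{thm}\label{T1}
Let $\Omega\subsetneq\CC$ be any simply connected domain, with Riemann map $f$. Let $\varrho\in(0,1)$ be such that $\supp u_0\subset f(\{|\zeta|\le\varrho\})$. There is $C$, depending only on $m$ and $\varrho$, such that
\[
C^{-1}\,\Theta(z)^m\le|f'(0)|^{2m}+M^{m-1}\,T(f(z))\le C\,\Theta(z)^m\qquad\text{ for all } z\in\DD.
\]
\end{thm}

The term $|f'(0)|^{2m}$ is the natural time scale near the source. It is needed because $T=0$ where $u_0>0$.

\begin{cor}\label{C1}
Under the assumptions of Theorem \ref{T1}, the following assertions hold.

(i) With constants depending only on $m$ and $\varrho$,
\[
|f'(0)|^{2m}+M^{m-1}T_*\asymp\mathcal N^m,\qquad\text{ where }\quad\mathcal N:=\sup_{|\xi|=1}\int_\DD\frac{\kappa(\zeta)}{|\xi-\zeta|^2}\,dA(\zeta).
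\]
In particular, $\Omega$ is filled in finite time if and only if $\mathcal N<\infty$.

(ii) If $T_*<\infty$, then $f$ is H\"older continuous in $\DD$ with exponent $\frac{m-1}{2m}$. If $f$ is H\"older continuous with a larger exponent, then $T_*<\infty$.

(iii) Let $x=F(\ell)$ as in \eqref{tube}, and suppose $|F'(s+i\theta)|\le B|F'(s)|$ for $0\le s\le\ell$ and $|\theta|<\pi/2$. Then, with constants depending only on $m$, $\varrho$ and $B$,
\[
|F'(0)|^{2m}+M^{m-1}T(x)\asymp\Big(|F'(0)|^2+\int_0^\ell|F'(s)|^2e^{\frac{m-1}ms}\,ds\Big)^m .
\]
\end{cor}

In our second theorem the Green function takes the place of the Riemann map.

\begin{thm}\label{T2}
Let $\Omega\subset\RR^N$, $N\ge2$, be a uniformly Lipschitz domain of finite inradius. Fix $R>0$ with $2R\le R_0$ and $2AR<\dist(\supp u_0,\partial\Omega)$, and set
\[
\mathcal K(x):=\int_0^R r\,\Big(\sup_{\Omega\cap B_r(x)}g\Big)^{-\frac{m-1}m}dr .
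\]
Then, with constants independent of $x$,
\[
1+T(x)\asymp\mathcal K(x)^m\qquad\text{ for all }x\in\Omega.
\]
In particular, $\Omega$ is filled in finite time if and only if $\mathcal K$ is bounded.
\end{thm}

We illustrate these statements with four examples. The first three follow from Corollary \ref{C1}(iii), with $\Omega=F(\Sigma)$ and $x=F(\ell)$, $\ell\to\infty$. Sectors and slender domains are the geometries studied formally in \cite{BKW}.

\smallskip
$\bullet$ \emph{Corners.} The map $F(\sigma)=e^{-\vartheta\sigma/\pi}$ gives the sector of opening $\vartheta\in(0,2\pi]$. Put $\vartheta_*=\pi(m-1)/(2m)$. As $x$ tends to the vertex along the bisector,
\[
T(x)\asymp
\begin{cases}
1&\text{ if }\vartheta>\vartheta_*\\
\big(\ln(1/|x|)\big)^m&\text{ if }\vartheta=\vartheta_*\\
|x|^{2m-(m-1)\pi/\vartheta}\quad&\text{ if }\vartheta<\vartheta_*.
\end{cases}
\]

$\bullet$ \emph{Critical corners.} For $\beta\in\RR$ and large $a>0$, the map $F(\sigma)=e^{-\vartheta_*\sigma/\pi}(\sigma+ia)^{-\beta}$ is univalent in $\Sigma$, because $F'/F$ is uniformly close to $-\vartheta_*/\pi$. Its image has a corner of opening exactly $\vartheta_*$. The time $T(F(\ell))$ stays bounded if and only if $\beta>1/2$. Thus the angle alone does not decide whether a corner is reached.

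$\bullet$ \emph{Slender domains.} The map $F(\sigma)=(\sigma+i\pi)^\beta$, $0<|\beta|\le2$, gives a cusp for $\beta<0$, a narrowing horn for $0<\beta<1$, and a widening channel for $\beta>1$. In all cases
\[
T(x)\asymp|x|^{2m(1-1/\beta)}\exp\big((m-1)|x|^{1/\beta}\big).
\]
For $\beta=1$ we recover the speed $c_*=1/(m-1)$ of the strip.

$\bullet$ \emph{Perforated domains and slabs.} In Theorem \ref{T2}, suppose that $\partial\Omega$ is uniformly $C^2$ and $R$ is small. Positive harmonic functions vanishing on such a boundary are locally comparable to multiples of $d$. Hence the supremum in $\mathcal K$ is comparable to $g(x)(d(x)+r)/d(x)$, and
\[
1+T(x)\asymp\big(d(x)/g(x)\big)^{m-1}.
\]
The front therefore follows the level sets of $g/d$, however the obstacles are arranged. In $D\times\RR^k$, with unbounded variable $y$, we have $g/d\asymp(1+|y|)^{-(k-1)/2}e^{-\sqrt{\lambda_1(D)}|y|}$. So the front lies at
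\[
\sqrt{\lambda_1(D)}\,|y|=\frac{\ln t}{m-1}-\frac{k-1}2\ln\ln t+O(1).
\]

\section{Two preliminary results}\label{S4}
We first compare the positivity sets of $u$ and $W$ in an arbitrary domain. We then study the quantity $\Theta$ in the variables of the tube.

\paragraph{I. Reduction to the stationary problem.}
\begin{lem}\label{L41}
Let $\Lambda=m^m/(m-1)^{m-1}$. For every $t_1>0$,
\[
\{u(\cdot,t_1)>0\}\subset\{W_{S(t_1)}>0\}\subset\{u(\cdot,\Lambda t_1)>0\}.
\]
\end{lem}
\paragraph{Proof.} Put $S=S(t_1)$.

\emph{Step 1: First inclusion.} Let $b$ be as in \eqref{ren}. We claim that $w_j\le bW_j$ for $t<t_1$. Suppose not. Then, for some $\varepsilon>0$ and $t_2<t_1$, the function $Z=w_j-bW_j-\varepsilon t$ has a positive maximum over $\overline\Omega_j\times[0,t_2]$. It is attained at a point of $\Omega_j\times(0,t_2]$. The distributional Laplacian
\[
\Delta Z=u_j-bS^{-1}W_j^q+(b-1)u_0
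\]
is continuous. It is nonpositive at the maximum point, since a strictly subharmonic function has no local maximum. As $b\ge1$, we get $u_j\le bS^{-1}W_j^q$ there, and so
\[
\partial_tZ=u_j^m-b^mS^{-m}W_j-\varepsilon<0.
\]
This contradicts maximality and proves the claim. If $W(x)=0$, it follows that $w(x,t)=0$ for $t<t_1$. Hence $u(x,t_1)=0$.

\emph{Step 2: Second inclusion.} Let $t_3=\Lambda t_1=(m'S)^m$ and $\eta(t)=(1-t/t_3)^{m'}$, so that $-\eta'=m'\eta^q/t_3$. Consider
\[
\overline W=\int_0^{t_3}\eta\,u_j^m\,dt=\int_0^{t_3}(-\eta')\,w_j\,dt .
\]
By Jensen's inequality,
\[
\Delta\overline W+u_0=\frac{m'}{t_3}\int_0^{t_3}\eta^qu_j\,dt\le m'\Big(\frac{\overline W}{t_3}\Big)^q=S^{-1}\overline W^q.
\]
So $\overline W$ is a super-solution of \eqref{stat} in $\Omega_j$, and $W_j\le\overline W\le w(\cdot,t_3)$. We conclude by letting $j\to\infty$. $\Box$

\begin{lem}\label{L42}
Suppose $W_S(y)>0$. Let $U$ be the component of $\Omega\cap B_r(y)$ which contains $y$, and suppose $u_0=0$ in $U$. Then
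\[
\sup_UW_S\ge c_0\,(r^2/S)^{m'},\qquad c_0=c_0(m,N)>0.
\]
\end{lem}
\paragraph{Proof.} Define $c_0$ by $c_0^{q-1}=2m'(2m'+N-2)$. Then $\Psi(x)=c_0(|x-y|^2/S)^{m'}$ solves $\Delta\Psi=S^{-1}\Psi^q$. If the assertion fails, then $W_j\le\Psi$ on $\partial(U\cap\Omega_j)$, because this set is contained in $\partial\Omega_j\cup\partial B_r(y)$. By comparison $W_j(y)\le\Psi(y)=0$ for all large $j$, a contradiction. $\Box$

\paragraph{II. The weight in the tube.} We use the notation \eqref{tube} and regard $\kappa$ as a function of $\sigma$. Thus $\kappa(s)$ is its value on the axis, and $\kappa(0)=|f'(0)|^2$. Direct computation gives
\[
1-|\zeta|^2=\frac{2\cos\theta}{\cosh s+\cos\theta},\qquad|f'(\zeta)|(1-|\zeta|^2)=2|F'(\sigma)|\cos\theta .
\]
Let $h(\sigma)=e^{-s}\cos\theta$, the decaying positive harmonic function of the tube. Then
\begin{equation}\label{kap}
1-|\zeta|^2\asymp h,\qquad\kappa\asymp|F'|^2\,h^{q-1}\cos^2\theta\qquad\text{ for }s\ge0.
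\end{equation}
We also have, with absolute constants,
\begin{equation}\label{nu}
d\nu_z=\frac{\cosh^2(\ell/2)\,ds\,d\theta}{(\cosh s+\cos\theta)(\cosh(s-\ell)+\cos\theta)}\asymp e^{-2\,\dist(s,[0,\ell])}\,ds\,d\theta .
\end{equation}
Consider the hyperbolic metric $2|d\zeta|/(1-|\zeta|^2)=|d\sigma|/\cos\theta$. For this metric $\ln(1-|\zeta|^2)$ is $1$-Lipschitz, and $\ln(|f'|(1-|\zeta|^2))$ is $2$-Lipschitz by \eqref{Koebe}. Therefore
\begin{equation}\label{lip}
\ln\kappa\ \text{ is $5$-Lipschitz for the hyperbolic metric.}
\end{equation}
We set $\kappa_*=\max_{0\le s\le\ell}\kappa(s)$ and
\[
\alpha(s,S)=\int_{-\pi/2}^{\pi/2}\min\Big\{1,\frac{\kappa(s+i\theta)}S\Big\}d\theta,
\]
\[
J(S)=\int_0^\ell\alpha(s,S)\,ds,\qquad I(S)=\int_\DD\min\Big\{1,\frac\kappa S\Big\}d\nu_z .
\]
These three quantities are nonincreasing in $S$, and $J\le CI$ by \eqref{nu}. The next lemma shows that they decay like a power of $S$, in spite of the truncation.

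\begin{lem}\label{L43}
Let $L\ge1$. The following assertions hold with absolute constants.

(i) If $S\ge\kappa(s)$, then $\alpha(s,LS)\le CL^{-1/10}\alpha(s,S)$.

(ii) If $S\ge\kappa_*$, then $I(LS)\le CL^{-1/10}(1+J(S))$. Consequently $\Theta(z)\le C(1+J(S))^{10}S$.

(iii) $\kappa_*\le C\,\Theta(z)$.
\end{lem}
\paragraph{Proof.} \emph{Step 1: Part (i).} We treat the half-section $\theta\ge0$; the other half is identical. Parametrize it by hyperbolic arc length $p\ge0$, so that $d\theta=dp/\cosh p$. Let $p_0$ be the first point where $\kappa=\sqrt L\,S$, with $p_0=\infty$ if there is none. For $p<p_0$ we have
\[
\min\{1,\kappa/(LS)\}\le L^{-1/2}\min\{1,\kappa/S\}.
\]
If $p_0<\infty$, the rest of the half-section contributes at most $2e^{-p_0}$. In that case there is $p_1\in[0,p_0]$ where $\kappa=S$. By \eqref{lip}, $p_0-p_1\ge\frac1{10}\ln L$, and $\kappa\ge e^{-5}S$ on $[p_1,p_1+1]$. Hence
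\[
\alpha(s,S)\ge ce^{-p_1}\ge cL^{1/10}e^{-p_0},
\]
and (i) follows.

\emph{Step 2: Part (ii).} By \eqref{nu} and (i), the sections $0\le s\le\ell$ contribute at most $CL^{-1/10}J(S)$ to $I(LS)$. From (i) and $\alpha\le\pi$ we also get $\alpha(s,S')\le C(\kappa(s)/S')^{1/10}$ for all $s\in\RR$ and $S'>0$. If $s$ is at distance $p$ from $[0,\ell]$, then $\kappa(s)\le e^{5p}S$. So the other sections contribute at most $CL^{-1/10}\int_0^\infty e^{-2p+p/2}\,dp$. The bound for $\Theta$ follows by choosing $L$ so that $I(LS)\le1$.

\emph{Step 3: Part (iii).} Let $a\in[0,z]$ be the point of $\DD$ where $\kappa_*$ is attained. Put $\phi(\eta)=(a+\eta)/(1+a\eta)$ and $E=\phi(\{|\eta|<3/4\})$. The mean value inequality gives
\[
\nu_z(E)=\int_{|\eta|<3/4}\Big|\frac{\phi'}{1-z\phi}\Big|^2dA\ge\frac{9\pi}{16}\Big(\frac{1-a^2}{1-za}\Big)^2>1 .
\]
Thus $\Theta(z)\ge\inf_E\kappa$, and $\inf_E\kappa\ge c\kappa_*$ by \eqref{lip}. $\Box$

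\section{Decay of the stationary solution along the tube}\label{S5}
In this section we are in the setting of Theorem \ref{T1} with $M=1$. Constants depend only on $m$ and $\varrho$. Our aim is the following estimate.

\begin{lem}\label{L50}
If $S\ge\kappa(0)$ and $W_S(f(z))>0$, then $\Theta(z)\le CS$.
\end{lem}

The function $g\circ f$ is the Green potential in $\DD$ of a probability measure carried by $\{|\zeta|\le\varrho\}$. By \eqref{GD},
\begin{equation}\label{gb}
g(f(\zeta))\ge c(1-|\zeta|^2)\ \text{ in }\DD,\qquad g(f(\zeta))\le C(1-|\zeta|^2)\ \text{ for }|\zeta|\ge\frac{1+3\varrho}4 .
\end{equation}
Put $\varrho_1=(1+\varrho)/2$, and let $n_0$ be the least positive integer with $\tanh(n_0/2)\ge\varrho_1$. Write $\Sigma_n=\Sigma\cap\{s>n\}$. In $\Sigma_{n_0}$ we have $|\zeta|\ge\tanh(s/2)>\varrho_1$. So \eqref{stattube} holds there, and $\tW\le\bar\mu h$ for some constant $\bar\mu$, by \eqref{kap} and \eqref{gb}. For integers $n\ge n_0$ we define the amplitudes
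\[
\mu_n:=\sup_{\Sigma_n}\frac{\tW}h,\qquad \bar\mu\ge\mu_n\ge\mu_{n+1}\ge0 .
\]
The factor $h$ accounts for the loss through the walls. We first bound from below the further loss in one unit piece of the tube.

\begin{lem}\label{L51}
If $n\ge n_0$ and $\mu_n>0$, then
\[
\mu_n-\mu_{n+1}\ge c\,\mu_n\int_{n+1}^{n+2}\alpha\big(s,S\mu_n^{1-q}\big)\,ds .
\]
\end{lem}
\paragraph{Proof.} \emph{Step 1: A linear barrier.} Let $H=\mu_nh$ and $Z=H-\tW$, so that $0\le Z\le H$ in $\Sigma_n$. Let $Q=\Sigma\cap\{n+1<s<n+2\}$. For a compact set $E\subset Q$ define
\[
V=\min\big\{S^{-1}|F'|^2H^{q-1},\ \cos^{-2}\theta\big\}\,\mathbf 1_E .
\]
Since $\tW^q\ge H^{q-1}\tW$, equation \eqref{stattube} gives $-\Delta Z\ge V\tW$. Equivalently,
\[
-\Delta Z+VZ\ge VH\quad\text{ in }\Sigma_n.
\]
Let $P\in H_0^1(\Sigma_n)$ solve $-\Delta P+VP=VH$. Then $P$ is the Green potential in $\Sigma_n$ of the bounded, compactly supported function $V(H-P)$. In particular $P$ is continuous and tends to zero at $\partial\Sigma_n$ and at infinity. By the maximum principle,
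\[
0\le P\le Z\le H\quad\text{ in }\Sigma_n.
\]

\emph{Step 2: Energy estimate.} Testing the equation for $P$ with $P$, we find
\[
\int|\nabla P|^2+\int V(H-P)^2=\int V(H-P)H .
\]
Hardy's inequality on the sections gives $\int VP^2\le\int P^2\cos^{-2}\theta\le C\int|\partial_\theta P|^2$. Therefore
\begin{equation}\label{en}
\int VH^2\le2\int V(H-P)^2+2\int VP^2\le C\int V(H-P)H .
\end{equation}

\emph{Step 3: Conclusion.} The map $\sigma\mapsto a=\sinh(\sigma-n)$ takes $\Sigma_n$ conformally onto the right half-plane. Let $\sigma\in\Sigma_{n+1}$ and $\sigma'\in Q$ have images $a$ and $a'$. Then
\[
G_{\Sigma_n}(\sigma,\sigma')=-\frac1{4\pi}\ln\Big(1-\frac{4\,\mathrm{Re}\,a\;\mathrm{Re}\,a'}{|a+\overline{a'}|^2}\Big)\ge\frac{\mathrm{Re}\,a\;\mathrm{Re}\,a'}{\pi|a+\overline{a'}|^2}\ge c\,e^{2n}h(\sigma)h(\sigma').
\]
Together with \eqref{en}, this shows that in $\Sigma_{n+1}$
\[
\frac Zh\ge\frac Ph\ge c\,e^{2n}\int V(H-P)h\ge c\,\mu_ne^{2n}\int Vh^2\ge c\,\mu_n\int V\cos^2\theta .
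\]
The infimum of $Z/h$ over $\Sigma_{n+1}$ is $\mu_n-\mu_{n+1}$. By \eqref{kap}, $V\cos^2\theta\ge c\min\{1,\kappa/(S\mu_n^{1-q})\}$ on $E$. It remains to let $E$ increase to $Q$. $\Box$

\medskip
Next we show that the solution cannot cross a piece of the tube where the weight is too large compared with the amplitude.

\begin{lem}\label{L52}
Let $n\ge n_0$, and suppose that $\tW$ is positive at some point with $s\ge n+1$. Then, for a constant $C_1\ge1$,
\[
\kappa(s)\le C_1S\mu_n^{1-q}\qquad\text{ for }n\le s\le n+2 .
\]
\end{lem}
\paragraph{Proof.} \emph{Step 1: Choice of a point.} The functions $W_j\circ F$, extended by zero, have compact support in $\Sigma$ and are subharmonic in $\Sigma_{n_0}$. If they all vanished on the section $s=n+1$, they would vanish in $\Sigma_{n+1}$, contrary to the assumption. So there is a point $y$ in the image of that section with $W(y)>0$.

\emph{Step 2: Choice of a radius.} Let $\Gamma_\pm=\{s\pm i:\ n\le s\le n+1\}$. By Koebe's theorems, the sets $F(\Gamma_+)$ and $F(\Gamma_-)$ are at distance at least $2r'$ from each other, where $r'=c|F'(n)|$. So one of them does not meet $B_{r'}(y)$. Put $r=e^{-20}r'$, and let $U$ be the component of $\Omega\cap B_r(y)$ containing $y$.

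We claim that $U\subset F(\Sigma_n)$. If not, the connected set $F^{-1}(U)$ meets every section with $n<s<n+1$. The image of each such section then crosses the annulus $\mathcal A=B_{r'}(y)\setminus\overline{B_r(y)}$, and hence
\[
20\le\int_{-\pi/2}^{\pi/2}\frac{|F'|}{|F-y|}\,\mathbf 1_{\mathcal A}(F)\,d\theta .
\]
Apply the Cauchy--Schwarz inequality and integrate in $s$. Since $F$ is injective,
\[
400\le\pi\int_{\mathcal A}\frac{dx}{|x-y|^2}=40\pi^2<400,
\]
which is absurd. This proves the claim.

\emph{Step 3: Conclusion.} Lemma \ref{L42} now gives $c(|F'(n)|^2/S)^{m'}\le\sup_{\Sigma_n}\tW\le\mu_ne^{-n}$. By \eqref{kap} this reads $\kappa(n)\le CS\mu_n^{1-q}$. The bound extends to $[n,n+2]$ by \eqref{lip}. $\Box$

\paragraph{Proof of Lemma \ref{L50}.} We have $\tW(\ell)>0$. So, for every integer $n$ with $n_0\le n\le\ell-1$, we have $\mu_n>0$, and Lemma \ref{L52} gives
\[
\kappa(s)\le S_n:=C_1S\mu_n^{1-q}\qquad\text{ on }[n,n+2].
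\]
On $[0,n_0+1]$ we have $\kappa(s)\le C\kappa(0)\le CS$. These intervals cover $[0,\ell]$. Hence there is a constant $C_2$ such that $S_*:=C_2S$ satisfies $S_*\ge\kappa_*$, and $S_*\ge S_n$ for all the above $n$.

Let $\gamma=(1-q)/10$. We use Lemma \ref{L43}(i) with $L=S_*/S_n$, then Lemma \ref{L51}, and finally the concavity of $\mu\mapsto\mu^\gamma$:
\[
\int_{n+1}^{n+2}\alpha(s,S_*)\,ds\le C\mu_n^{\gamma}\int_{n+1}^{n+2}\alpha(s,S_n)\,ds\le C\mu_n^{\gamma-1}(\mu_n-\mu_{n+1})\le C(\mu_n^\gamma-\mu_{n+1}^\gamma).
\]
The right-hand side telescopes, so
\[
J(S_*)\le\pi(n_0+1)+C\bar\mu^\gamma\le C,
\]
whatever the length $\ell$. Lemma \ref{L43}(ii) gives $\Theta(z)\le CS_*\le CS$. $\Box$

\section{Arrival times for general solutions to (\ref{PME})}\label{S6}
\paragraph{Proof of Theorem \ref{T1}.} Replacing $u$ by $M^{-1}u(x,M^{1-m}t)$, we may assume $M=1$. Fix $x=f(z)$.

\emph{Step 1: Bound from below.} Let $t>T(x)$ be such that $S(t)\ge\kappa(0)$. Lemma \ref{L41} gives $W_{S(t)}(x)>0$, and then Lemma \ref{L50} gives $\Theta(z)^m\le Ct$. Taking the infimum over such $t$, we obtain $\Theta(z)^m\le C(\kappa(0)^m+T(x))$.

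\emph{Step 2: A pointwise bound for $u$.} Let $t>0$ and $S=S(t)$. We claim that
\begin{equation}\label{ub}
u(f(\zeta),t)\,|f'(\zeta)|^2\le\frac{C}{1-|\zeta|^2}\min\Big\{1,\frac{\kappa(\zeta)}S\Big\}\qquad\text{ for }|\zeta|\ge\varrho_1.
\end{equation}
By \eqref{pot} and \eqref{gb}, the left-hand side is at most $C\kappa(\zeta)/(S(1-|\zeta|^2))$. So it is enough to show that $\kappa(\zeta)\le CS$ whenever $u(f(\zeta),t)>0$.

At such a point $W_S(f(\zeta))>0$, by Lemma \ref{L41}. The disc of centre $\zeta$ and radius $(1-|\zeta|)/2$ lies in $\{|\zeta'|>(1+3\varrho)/4\}$. On its image, $u_0=0$ and $W_S\le g\le C(1-|\zeta|)$. That image contains the disc of centre $f(\zeta)$ and radius $|f'(\zeta)|(1-|\zeta|)/8$. Lemma \ref{L42} gives
\[
\big(|f'(\zeta)|^2(1-|\zeta|)^2/S\big)^{m'}\le C(1-|\zeta|),
\]
which is the desired bound $\kappa(\zeta)\le CS$.

\emph{Step 3: Bound from above.} We split the integral
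\[
G[u(t)](x)=\int_\DD G_\DD(z,\zeta)\,u(f(\zeta),t)\,|f'(\zeta)|^2\,dA(\zeta)
\]
into three parts.

On $\{|\zeta|<\varrho_1\}$ we use $|f'|^2\le C\kappa(0)$ and $u\le g^q/S$. On this disc, $g\circ f$ has $L^2$ norm at most $C$, and $G_\DD(z,\cdot)$ has $L^2$ norm at most $C(1-|z|^2)$. This part is therefore at most $C(1-|z|^2)\kappa_*/S$.

Next let $E_z=\{|z-\zeta|<|1-\bar z\zeta|/2\}$. On $E_z$ we have $\kappa\le C\kappa_*$ and $1-|\zeta|^2\asymp1-|z|^2$, while $\int_{E_z}G_\DD(z,\cdot)\,dA\le C(1-|z|^2)^2$. By \eqref{ub}, the part over $E_z\cap\{|\zeta|\ge\varrho_1\}$ is also at most $C(1-|z|^2)\kappa_*/S$.

Outside $E_z$, \eqref{GD} gives $G_\DD(z,\zeta)\le C(1-|z|^2)(1-|\zeta|^2)|1-\bar z\zeta|^{-2}$. By \eqref{ub}, the remaining part is at most $C(1-|z|^2)I(S)$.

Combining these bounds with \eqref{pot} and \eqref{gb}, we get
\begin{equation}\label{wl}
w(x,t)\ge(1-|z|^2)\Big(c-C\,I(S)-C\,\frac{\kappa_*}S\Big).
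\end{equation}
Let $S_0=\max\{\Theta(z),\kappa_*\}$. Then $J(S_0)\le CI(S_0)\le C$. By Lemma \ref{L43}(ii), the right-hand side of \eqref{wl} is positive for $S=LS_0$, where $L$ is a large constant. Hence $T(x)\le CS_0^m$. Finally $\kappa(0)\le S_0\le C\Theta(z)$ by Lemma \ref{L43}(iii). $\Box$

\paragraph{Proof of Corollary \ref{C1}.} (i) Put $\Theta_*=\sup_z\Theta(z)$ and $\mathcal N'=\sup_z\int\kappa\,d\nu_z$. From \eqref{Theta} we have $\Theta_*\le\mathcal N'$. Conversely, suppose $\Theta_*<\infty$. Lemma \ref{L43}(iii) gives $\kappa\le C\Theta_*$ in $\DD$, and so
\[
\int\kappa\,d\nu_z\le C\Theta_*\int\min\{1,\kappa/\Theta_*\}\,d\nu_z\le C\Theta_*.
\]
Thus $\Theta_*\asymp\mathcal N'$. Fatou's lemma gives $\mathcal N\le\mathcal N'$. The inequality $|1-\eta|\le2|1-r\eta|$, valid for $|\eta|\le1$ and $0\le r\le1$, gives $\mathcal N'\le4\mathcal N$.

(ii) By the Hardy--Littlewood theorem, $f$ is H\"older continuous with exponent $\beta\in(0,1]$ if and only if $|f'|=O((1-|\zeta|)^{\beta-1})$. If $T_*<\infty$, then $\kappa$ is bounded, which is this condition with $\beta=(1-q)/2$. A larger exponent gives $\kappa=O((1-|\zeta|)^\varepsilon)$ for some $\varepsilon>0$, and then $\mathcal N<\infty$.

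(iii) Put $X=\kappa(0)+\int_0^\ell\kappa(s)\,ds$. By \eqref{kap} it is enough to prove $\Theta\asymp X$, where $\Theta=\Theta(z)$. From \eqref{lip} and Lemma \ref{L43}(iii) we get $\alpha(s,\Theta)\ge c\kappa(s)/\Theta$ on $[0,\ell]$. Since $J(\Theta)\le C$ and $\kappa(0)\le C\Theta$, it follows that $X\le C\Theta$. Conversely, $\kappa_*\le CX$ by \eqref{lip}. The assumption on $F'$ gives $\kappa(s+i\theta)\le CB^2\kappa(s)$ for $0\le s\le\ell$, so $J(X)\le CB^2$. We conclude by Lemma \ref{L43}(ii) with $S=\max\{X,\kappa_*\}$. $\Box$

\paragraph{Proof of Theorem \ref{T2}.} The scheme is the same, with annuli centred at $x$ in place of the unit pieces of the tube.

\emph{Step 1: Reductions.} Since $g$ is bounded, $\mathcal K\ge c$ in $\Omega$. Let $E_0$ be the set of points at distance at most $2AR$ from $\supp u_0$. It is a compact subset of $\Omega$. On $E_0$ we have $g\ge c$, so $\mathcal K\le C$, and $T\le C$ by \eqref{pot} and \eqref{univ}.

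We may thus fix $x\in\Omega\setminus E_0$. Write $\bar g(r)=\sup_{D_r}g$. The function $g$ is harmonic in $D_{2AR}$ and vanishes continuously on $\partial\Omega$. By \eqref{BHP}, and by Harnack's inequality along the balls \eqref{cone},
\begin{equation}\label{doub}
\bar g(r)\asymp g(a_r),\qquad\bar g(2r)\le C\bar g(r)\qquad\text{ for }0<r\le R.
\end{equation}
Consequently, if $r_n=k^{-n}R$ with $k>1$ fixed,
\begin{equation}\label{sum}
\mathcal K(x)\asymp\sum_{n\ge0}r_n^2\,\bar g(r_n)^{q-1}.
\end{equation}

\emph{Step 2: Bound from below.} Let $t>T(x)$, $S=S(t)$ and $W=W_S$. Then $W(x)>0$ by Lemma \ref{L41}. Take $r_n=(4A)^{-n}R$ and define
\[
\mu_n=\sup_{D_{r_n}}\frac Wg\in(0,1],\qquad\varepsilon_n=\frac{r_n^2}S\big(\mu_n\bar g(r_n)\big)^{q-1}.
\]
Lemma \ref{L42} gives $\varepsilon_n\le C$. The function $Z=\mu_ng-W$ is nonnegative in $D_{r_n}$, and there
\[
-\Delta Z=S^{-1}W^q\ge\varepsilon_nr_n^{-2}W=\varepsilon_nr_n^{-2}(\mu_ng-Z).
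\]
In $B_{2\delta r_n}(a_{r_n})$ we have $g\ge c\bar g(r_n)$, and therefore
\[
-\Delta Z+Cr_n^{-2}Z\ge c\,r_n^{-2}\varepsilon_n\mu_n\bar g(r_n).
\]
Compare $Z$ with the solution of the corresponding equation which vanishes on the boundary of that ball. This gives $Z\ge c\varepsilon_n\mu_n\bar g(r_n)$ on $B'=\overline{B_{\delta r_n}(a_{r_n})}$.

Let $\omega$ be the harmonic measure of $\partial B'$ in $D_{r_n}\setminus B'$. Since $Z$ is nonnegative and superharmonic, $Z\ge c\varepsilon_n\mu_n\bar g(r_n)\,\omega$. Extended by $1$ on $B'$, the function $\omega$ is superharmonic in $D_{r_n}$. The mean value inequality along a chain of the balls \eqref{cone} gives $\omega(a_{r_{n+1}})\ge c$. Moreover, $B'$ does not meet $D_{r_n/4}=D_{Ar_{n+1}}$. We may therefore apply \eqref{BHP} to $g$ and $\omega$, and obtain $\omega\ge cg/\bar g(r_n)$ in $D_{r_{n+1}}$.

We have shown that $\mu_n-\mu_{n+1}\ge c\varepsilon_n\mu_n$. By concavity,
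\[
\mu_n^{1-q}-\mu_{n+1}^{1-q}\ge(1-q)\mu_n^{-q}(\mu_n-\mu_{n+1})\ge\frac cS\,r_n^2\,\bar g(r_n)^{q-1}.
\]
Summing in $n$ and using \eqref{sum}, we find $\mathcal K(x)\le CS(t)$. Hence $\mathcal K(x)^m\le CT(x)$.

\emph{Step 3: Bound from above.} Let $r\le R$. Suppose that $\psi\ge0$ is harmonic in $D_r$ and vanishes continuously on $\partial\Omega\cap B_r(x)$. By \eqref{BHP} at radius $r/A$, and by \eqref{doub},
\begin{equation}\label{psi}
\psi(x)\le C\,\frac{g(x)}{\bar g(r)}\,\sup_{D_r}\psi .
\end{equation}
Now take $r_n=2^{-n}R$, and let $n_1\ge0$ be the first index with $r_{n_1}\le d(x)/2$. Since the inradius is finite, $d(x)\le Cr_n$ for $n\le n_1$. For those $n$,
\begin{equation}\label{tor}
G[\mathbf 1_{D_{r_n}}]\le Cr_n^2\quad\text{ in }\Omega.
\end{equation}
For $N\ge3$ this follows by comparison with the Newtonian kernel. For $N=2$, the complement of $\Omega$ contains a disc of radius $cr_n$ within distance $Cr_n$ of $x$, and we compare with the Green function of the exterior of that disc.

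Let $t>0$ and $S=S(t)$. We split $u(\cdot,t)$ into its restrictions to $D_{r_{n_1}}$, to the sets $D_{r_n}\setminus D_{r_{n+1}}$ with $0\le n<n_1$, and to $\Omega\setminus D_R$. By \eqref{pot} and \eqref{tor}, the potential $\psi_n$ of the piece with index $n\le n_1$ is at most $CS^{-1}r_n^2\bar g(r_n)^q$ in $\Omega$. It follows that
\[
\psi_n(x)\le C\,g(x)\,S^{-1}r_n^2\,\bar g(r_n)^{q-1}.
\]
For $n<n_1$ this comes from \eqref{psi} with $r=r_{n+1}$. For $n=n_1$ it comes from Harnack's inequality $\bar g(r_{n_1})\le Cg(x)$.

The potential of the outer piece is harmonic in $D_R$, and it is at most $CS^{-m'}$ by \eqref{univ}. By \eqref{psi}, its value at $x$ is at most $Cg(x)S^{-m'}/\bar g(R)$. Also $1/\bar g(R)\le C\mathcal K(x)^{m'}$. Adding all the pieces and using \eqref{sum}, we obtain
\[
G[u(t)](x)\le C\,g(x)\Big(\frac{\mathcal K(x)}S+\Big(\frac{\mathcal K(x)}S\Big)^{m'}\Big).
\]
If $S=L\mathcal K(x)$ with $L$ a large constant, the right-hand side is less than $g(x)$. Then $w(x,t)>0$ by \eqref{pot}. Hence $T(x)\le C\mathcal K(x)^m$. $\Box$

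\section{Comments and open problems}\label{S7}
\paragraph{The linear case $\boldsymbol{m=1}$.} The heat equation has no free boundary, but the quantity $\mathcal N$ still makes sense for $m=1$. It is then at most $4|\Omega|$, since $1-|\zeta|^2\le2|\xi-\zeta|$. Integrals of this kind control the lifetime of conditioned Brownian motion, which Cranston and McConnell \cite{CM} bounded by the area of the domain. Ba\~nuelos and Carroll \cite{BaC} related that lifetime to integrals along hyperbolic geodesics, and Corollary \ref{C1}(iii) is a nonlinear relative of their estimate. For $m>1$ finite area is not enough, as a thin triangle shows.

\paragraph{The role of the truncation.} In any domain, \eqref{pot} gives
\[
(m-1)\,T(x)\le\big(G[g^{q}](x)/g(x)\big)^m .
\]
This corresponds to dropping the minimum in \eqref{Theta}, and it is not sharp. In a half-plane $\int_\DD\kappa\,dA=\infty$, although $T$ is finite everywhere. The truncation reflects the fact that a large region, which the front has not yet crossed, can do no more harm than an absorbing wall.

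\paragraph{Other domains.} Lemma \ref{L41} holds in every domain with a Green function. So the arrival time is always comparable to the threshold at which $x$ leaves the dead core of \eqref{stat}. We have computed that threshold in two classes of domains. An explicit formula remains open for general multiply connected planar domains, and for non-Lipschitz domains when $N\ge3$.

\paragraph{Sharp asymptotics.} Our results determine $T$ up to constant factors. In tubes, cusps and horns this fixes the front on the axis up to a multiple of the local width. They do not give a limit profile, nor the value, if it exists, of $\lim T(x)/(\ln(1/|x|))^m$ in the critical sector.

\paragraph{The $\boldsymbol p$-Laplacian.} The re-normalization applies equally to the equation of \cite{AV}. The identity in \eqref{pot}, however, uses the linearity of $\Delta$, and we do not know a substitute for it when $p>2$.

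\medskip
\noindent\textit{Mathematics Subject Classification.} 35K65, 35R35, 35B40, 30C35, 31B25.

\noindent\textit{Keywords and phrases.} Porous Medium Equation, free boundary, arrival time, absorbing boundary, conformal mapping, re-normalized variables.

\end{document}
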